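\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\quo}{/\mathord{\cong}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Amenability, Fractions and Quotients of Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate how far amenability of semigroups can be reduced to amenability of groups. We construct an amenable monoid which is not a homomorphic image of any semigroup satisfying the strong F\o lner condition, and in particular not of any left cancellative, left amenable semigroup. This monoid is uncountable. To every countable left reversible monoid we associate a Polish group of fractions, which is amenable exactly when the monoid is left amenable; conversely, amenability of any closed subgroup of the infinite symmetric group is equivalent to left amenability of a suitable countable monoid. We prove that a left amenable semigroup has Kazhdan's property~(T) if and only if its right cancellative quotient is finite. We also characterise left amenability of arbitrary semigroups by a counting condition, and the strong F\o lner condition by a property of invariant measures, the latter answering a question of Gray and Kambites.
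\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Amenability of semigroups has been studied alongside that of groups since the work of Day \cite{Day57}; the standard reference for both is \cite{Paterson88}. For cancellative semigroups the two theories are essentially the same. A cancellative semigroup is left amenable if and only if it is left reversible and its group of fractions is amenable (see for example \cite[Section~5]{BBD}), and it then has F\o lner sets just as a group does.

Without cancellation the position is much less clear. Argabright and Wilde \cite{AW67} showed that the \textit{strong F\o lner condition} (\textit{SFC}) implies left amenability. Klawe \cite{Klawe77} proved that a left amenable semigroup satisfies SFC precisely when its right cancellative quotient is cancellative, so SFC describes the semigroups whose amenability comes directly from a group of fractions. She also found a left amenable semigroup for which SFC fails, and Takahashi \cite{Takahashi03} later found a finitely generated one. Gray and Kambites \cite{GK} showed that SFC and left amenability agree in most familiar classes of semigroups, and drew attention to the lack of a combinatorial description of left amenability in general.

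There remains a natural way in which groups might account for every example. Left amenability passes to homomorphic images, whereas Yang \cite{Yang87}, answering a question of Klawe, found that SFC does not. One might therefore hope that the left amenable semigroups are simply the homomorphic images of the semigroups satisfying SFC. Our main result (Theorem~\ref{thm_main}) is that they are not: there is a left and right amenable monoid which is not a homomorphic image of any such semigroup. The monoid is uncountable, and our method does not decide whether there is a countable example.

For countable semigroups we show that a complete reduction to groups is possible, provided that the groups carry a topology. Every countable left reversible monoid has a canonical Polish group of fractions, and the monoid is left amenable if and only if this group is amenable (Theorem~\ref{thm_ore}). It satisfies SFC if and only if the group is amenable and discrete, which explains the examples of Klawe and Takahashi. There is also a reduction in the opposite direction (Corollary~\ref{cor_universal}), so left amenability of countable semigroups is exactly as general a problem as amenability of closed groups of permutations of a countable set. The group is the automorphism group of a Fra\"iss\'e limit \cite{Fraisse54}. Amenability of such groups was characterised by Moore and Tsankov \cite{Moore13}, and monoids have been considered from this point of view, in connection with extreme amenability, in \cite{BBDK}.

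One might then expect theorems which fail for amenable Polish groups to fail for semigroups. The infinite symmetric group, for instance, is amenable and has Kazhdan's property~(T) \cite{Tsankov12}. Nevertheless, we prove (Theorem~\ref{thm_T}) that a left amenable semigroup with property~(T) has finite right cancellative quotient. The classical proof for groups needs F\o lner sets. In their place we use the recursive colouring introduced by OpenAI \cite{OpenAI26} to show that Thompson's group $F$ is not amenable; see also \cite{Juschenko26}.

We begin, in Section~\ref{sec_char}, with two characterisations valid for all semigroups. The first describes left amenability by counting points in finite sets; it rests on an argument which Moore \cite{Moore13} gave for submonoids of groups. The second says that SFC holds if and only if there is a single invariant measure for which every left translation is injective almost everywhere. This answers \cite[Question~2.8]{GK}.

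\section{Analytic and Algebraic Preliminaries}\label{sec_prelim}

This section fixes terminology and collects the known results which we use. Adjoining an identity to a semigroup affects none of the properties considered in this paper, so we work with monoids when convenient. We take $0 \in \N$.

\subsection{Amenability and the Strong F\o lner Condition}
For an element $s$ and a subset $E$ of a semigroup $S$, write $s^{-1}E = \{x \in S \mid sx \in E\}$. By an \textit{invariant measure} we mean a finitely additive probability measure $\mu$ on the subsets of $S$ with $\mu(s^{-1}E) = \mu(E)$ for all $s$ and $E$; we identify it with the corresponding mean on bounded functions. The semigroup is \textit{left amenable} if it has an invariant measure. It satisfies \textit{SFC} if, given a finite set $H \subseteq S$ and $\epsilon > 0$, one can find a non-empty finite $F \subseteq S$ with $|F \setminus sF| \leq \epsilon |F|$ for each $s \in H$.

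A \textit{distribution} is a finitely supported probability measure, and distances between distributions are measured in the $\ell^1$ norm. We write $s\nu$ for the image of $\nu$ under left translation by $s$. \textit{Day's criterion} \cite{Day57} says that $S$ is left amenable if and only if for every finite $H \subseteq S$ and $\epsilon > 0$ there is a distribution $\nu$ on $S$ with $\|s\nu - \nu\| < \epsilon$ for all $s \in H$. It is equivalent to ask that $\|s\nu - t\nu\| < \epsilon$ for all $s,t \in H$, as one sees by applying this to $Hu \cup \{u\}$ and replacing $\nu$ with $u\nu$.

A set $T \subseteq S$ is \textit{left thick} if every finite subset of $S$ has a right translate contained in $T$. In a left amenable semigroup, the left thick sets are those having measure $1$ for some invariant measure \cite[Proposition~1.21]{Paterson88}.

\begin{lemma}\label{lem_atom}
If an invariant measure gives positive measure to a finite set, then $S$ has a finite left ideal which is permuted by every left translation.
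\end{lemma}
\begin{proof}
Let $L$ be the finite set of points of greatest measure. Since $\mu(\{y\}) = \mu(s^{-1}\{y\})$, left translation by $s$ maps $L$ into $L$ and cannot identify two points of $L$.
\end{proof}

\subsection{Right Cancellative Quotients}
A semigroup $S$ is \textit{left reversible} if $aS \cap bS \neq \emptyset$ for all $a,b \in S$. Write $x \cong y$ if $xt = yt$ for some $t \in S$. Following \cite{GK}, we say that $S$ satisfies the \textit{Klawe condition} if $sx = sy$ implies $x \cong y$.

\begin{proposition}\label{prop_known}
Let $S$ be a semigroup.
\begin{itemize}
\item[(i)] If $S$ is left amenable then it is left reversible.
\item[(ii)] If $S$ is left reversible then $\cong$ is a congruence, $S\quo$ is right cancellative, and $S$ is left amenable if and only if $S\quo$ is.
\item[(iii)] If $S$ is left reversible then it satisfies the Klawe condition if and only if $S\quo$ is cancellative.
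\item[(iv)] $S$ satisfies SFC if and only if it is left amenable and satisfies the Klawe condition.
\end{itemize}
\end{proposition}
Parts (i) and (ii) are \cite[Propositions~1.23--1.25]{Paterson88}. Parts (iii) and (iv) come from \cite{AW67,Klawe77}; see \cite[Section~2.4]{GK}.

\subsection{Permutation Groups}
We give $\Sym(X)$ the topology of pointwise convergence. A topological group $K$ is \textit{amenable} if there is a right invariant mean on its bounded left uniformly continuous functions. For $K \leq \Sym(X)$, these functions are the uniform limits of those of the form $g \mapsto f(g\bar x)$, where $\bar x$ is a finite tuple from $X$ and $f$ is bounded. The following is a standard reformulation (compare \cite{Moore13}).

\begin{lemma}\label{lem_perm}
A group $K \leq \Sym(X)$ is amenable if and only if, for all tuples $\bar x_1, \dots, \bar x_k$ in a common orbit and all $\epsilon > 0$, there is a distribution on $K$ under which the laws of $g\bar x_1, \dots, g\bar x_k$ are within $\epsilon$ of each other.
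\end{lemma}
\begin{proof}
A mean is right invariant exactly when its value on $g \mapsto f(g\bar x)$ depends only on $f$ and the orbit of $\bar x$. Given such a mean, approximate it weak* by distributions. The differences between the laws then tend weakly to zero in $\ell^1$, and by Mazur's theorem suitable convex combinations make them simultaneously small in norm. Conversely, apply the condition to the tuples $h\bar x$ with $h$ in a finite set $H \subseteq K$, and take a weak* cluster point as $\bar x$ and $H$ increase and $\epsilon$ tends to $0$.
\end{proof}

\section{New Characterisations of Amenability and SFC}\label{sec_char}

A strong F\o lner set must behave well with respect to all subsets of the semigroup at once. Our first result says that if the finite set is allowed to depend on one chosen subset, then we obtain exactly left amenability, and no error term is needed. The proof of sufficiency follows that of \cite[Theorem~2.1]{Moore13}.

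\begin{theorem}\label{thm_count}
A semigroup $S$ is left amenable if and only if for every $E \subseteq S$ and every finite $H \subseteq S$ there is a non-empty finite set $F \subseteq S$ such that
\[
|F \cap s^{-1}E| \ = \ |F \cap t^{-1}E| \quad \text{for all } s,t \in H.
\]
\end{theorem}
\begin{proof}
Let $\mu$ be an invariant measure. If some finite set has positive measure, take for $F$ the left ideal given by Lemma~\ref{lem_atom}. Otherwise, consider the classes of positive measure in the finite partition generated by the sets $s^{-1}E$ for $s \in H$. The equations $\mu(s^{-1}E) = \mu(t^{-1}E)$ say that their measures form a positive solution of a homogeneous linear system with integer coefficients. This system therefore has a solution in positive integers. The classes are infinite, so we may form $F$ by taking the corresponding number of points from each.

Conversely, suppose the condition holds. For given $H$ and $F$, the sets $E$ for which $F$ is suitable form an open subset of the compact space $2^S$. Hence there is a finite set $B(H)$ containing a suitable $F$ for every $E$. Suppose $f : S \to \mathbb{R}$ maps $HB(H)$ into $[a,a+c]$. Put $E = \{x \mid f(x) \geq a + c/2\}$ and choose a suitable $F \subseteq B(H)$. The function $f - \frac{c}{2}1_E$ maps $HB(H)$ into $[a,a+c/2]$, so the average
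\[
s \mapsto \frac{1}{|F|}\sum_{x \in F} f(sx)
\]
has oscillation at most $c/2$ on $H$. For any other function, the oscillation of its average on $H$ is at most its own oscillation on $HB(H)$.

Now let $f_1, \dots, f_m : S \to [0,1]$ and $n \geq 1$. Set $H_0 = H$ and $H_{k+1} = H_kB(H_k)$. Working down from $H_{mn}$ to $H_0$, average all the functions $mn$ times, arranging to halve the oscillation of each on $n$ occasions. The result is a distribution $\nu$ such that each function $s \mapsto \sum_x \nu(x)f_i(sx)$ has oscillation at most $2^{-n}$ on $H$. Passing to a weak* cluster point gives a finitely additive probability measure $\lambda$ for which $\lambda(s^{-1}E)$ never depends on $s$. For any fixed $u \in S$, the measure $E \mapsto \lambda(u^{-1}E)$ is then invariant.
\end{proof}

The next theorem expresses the difference between left amenability and SFC in terms of measures.

\begin{theorem}\label{thm_injective}
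A semigroup $S$ satisfies SFC if and only if it has an invariant measure such that each left translation is injective on some set of measure $1$.
\end{theorem}
\begin{proof}
Suppose there is such a measure, and that $sx = sy$. Let $s$ act injectively on a set $E$ of measure $1$. Then $x^{-1}E \cap y^{-1}E$ has measure $1$, and $xt = yt$ for any $t$ in this set. So the Klawe condition holds, and with it SFC.

Conversely, suppose $S$ satisfies SFC, and let $\kappa$ be the least cardinality of a left thick set. If $\kappa$ is finite then Lemma~\ref{lem_atom} applies, and we take the uniform measure on the resulting left ideal. So assume that $\kappa$ is infinite, and fix a left thick subsemigroup $T$ of cardinality $\kappa$ and an invariant measure $\lambda$ on $S$.

We claim that $\lambda(W) = 0$ whenever $|W| < \kappa$. For finite $W$ this follows from Lemma~\ref{lem_atom}, as left ideals are left thick. Suppose that $W$ is infinite and $\lambda(W) > 0$. By taking a countable union, choose $W'$ of greatest measure among the sets of cardinality at most $|W|$. For each $s \in S$, maximality gives $\lambda(sW' \setminus W') = 0$, so that
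\[
\lambda(s^{-1}E \cap W') \ \leq \ \lambda(E \cap sW') \ \leq \ \lambda(E \cap W')
\]
for all $E \subseteq S$. Applying this also to the complement of $E$ gives equality. Thus $\lambda$ conditioned on $W'$ is invariant and $W'$ is left thick, contrary to the choice of $\kappa$. This proves the claim. It follows that if $B$ is finite and $|W| < \kappa$, then $Bt \cap W = \emptyset$ for $\lambda$-almost every $t$.

Enumerate as $(H_\alpha, n_\alpha)$, for $\alpha < \kappa$, the pairs consisting of a finite subset of $T$ and a positive integer. We choose recursively non-empty finite sets $F_\alpha \subseteq S$ such that
\begin{itemize}
\item[(a)] each $s \in H_\alpha$ acts injectively on $F_\alpha$, with $|F_\alpha \setminus sF_\alpha| \leq |F_\alpha|/n_\alpha$;
\item[(b)] the sets $H_\alpha F_\alpha$ are pairwise disjoint.
\end{itemize}
To do so, take a strong F\o lner set for $H_\alpha$ and $1/n_\alpha$ in the cancellative semigroup $S\quo$, and lift it bijectively to $F \subseteq S$. After multiplying $F$ on the right by finitely many elements, we may assume that elements of $F \cup H_\alpha F$ related by $\cong$ are equal. Since $S\quo$ is cancellative, every right translate $Ft$ now satisfies (a). By the claim, we may choose $F_\alpha = Ft$ so that $H_\alpha F_\alpha$ avoids $\bigcup_{\beta<\alpha} H_\beta F_\beta$.

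Let $\mu$ be a weak* cluster point of the uniform measures on the sets $F_\alpha$, the pairs being directed by increasing $H_\alpha$ and $n_\alpha$. By (a), $\mu$ is invariant under $T$. For $s \in T$, the set $E_s = \bigcup\{F_\alpha \mid s \in H_\alpha\}$ has measure $1$, and $s$ acts injectively on it by (a) and (b). Finally, let $s \in S$ be arbitrary. Translating a set $\{v,sv\}$ into $T$ gives $u \in T$ with $su \in T$. Then
\[
\mu(s^{-1}E) \ = \ \mu(u^{-1}(s^{-1}E)) \ = \ \mu((su)^{-1}E) \ = \ \mu(E)
\]
for all $E$, and $s$ acts injectively on $uE_{su}$, which has measure $1$.
\end{proof}

Gray and Kambites call a semigroup \textit{near left cancellative} if each left translation is injective on some left thick set. Such semigroups satisfy the Klawe condition \cite[Proposition~2.3]{GK}, so we obtain a positive answer to \cite[Question~2.8]{GK}.

\begin{corollary}
A left amenable, near left cancellative semigroup has an invariant measure for which every left translation is injective on a set of measure $1$.
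\end{corollary}

\section{Amenability and Property (T)}\label{sec_T}

Here we extend to all semigroups the theorem that an amenable discrete group with property~(T) is finite \cite[Theorem~1.1.6]{BHV}.

A \textit{representation} of a semigroup $S$ is a right action of $S$ on a real Hilbert space by linear isometries, which need not be surjective. We say that $S$ has \textit{property~(T)} if there are a finite set $Q \subseteq S$ and $c > 0$ such that, in every representation without non-zero invariant vectors, every vector $v$ satisfies $\|vq - v\| \geq c\|v\|$ for some $q \in Q$. For groups this is the usual notion, and it passes to homomorphic images. If $\sigma$ is a distribution on $S$, we write $v\sigma = \sum_s \sigma(s)\,vs$.

\begin{lemma}\label{lem_gap}
Let $R$ be a monoid with property~(T), let $t \in R$ and let $\epsilon > 0$. There is a distribution $\sigma$ supported on $Rt$ such that, in every representation,
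\[
\|(v\sigma)s - v\sigma\| \ \leq \ \epsilon\|v\| \quad \text{for all vectors $v$ and all $s \in R$.}
\]
\end{lemma}
\begin{proof}
Let $\lambda$ be the average of the point mass at $1$ and the uniform distribution on $Q$. The identity
\[
\left\|\tfrac12(v + vq)\right\|^2 \ = \ \|v\|^2 - \tfrac14\|v - vq\|^2
\]
gives $\rho < 1$, depending only on $Q$ and $c$, such that $\|v\lambda\| \leq \rho\|v\|$ in every representation without non-zero invariant vectors. In an arbitrary representation, the orthogonal complement of the invariant vectors is preserved by $R$, since $\langle vs,w\rangle = \langle vs,ws\rangle = \langle v,w\rangle$ when $w$ is invariant. So if $\sigma$ is the right translate by $t$ of the $n$th convolution power of $\lambda$, then $v\sigma$ is within $\rho^n\|v\|$ of an invariant vector. It suffices to take $2\rho^n \leq \epsilon$.
\end{proof}

We shall use a theorem of Benyamini and Sternfeld \cite{BS83}: there are constants $L,\delta > 0$ and an $L$-Lipschitz map $f$ from the closed unit ball of $\ell^2$ to itself such that $\|f(v) - v\| \geq \delta$ for all $v$ in the ball. The idea of applying this map recursively is taken from \cite{OpenAI26}.

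\begin{theorem}\label{thm_T}
A left amenable semigroup $S$ has property~(T) if and only if $S\quo$ is finite.
\end{theorem}
\begin{proof}
We may assume that $S$ is a monoid. Isometries are injective, so every representation of $S$ factors through $R = S\quo$. If $R$ is finite then, being a right cancellative monoid, it is a finite group, and so $S$ has property~(T).

Conversely, suppose that $S$, and hence $R$, has property~(T). If $R$ is a group then it is finite by the classical theorem. Suppose for a contradiction that $R$ has a non-unit $t$. Choose $\sigma$ by Lemma~\ref{lem_gap}, with $\epsilon < \delta/L$.

If $ab = 1$ in $R$ then $bab = b$, and so $ba = 1$. The non-units therefore form an ideal, which contains the support of $\sigma$. By right cancellativity no non-unit $s$ satisfies $sx = x$. Hence the digraph on $R$ with an edge from $x$ to $sx$ whenever $\sigma(s) > 0$ has no directed cycles. For each finite $D \subseteq R$ we may thus define, by recursion, a map $p_D$ from $R$ to the unit ball of $\ell^2$ which vanishes outside $D$ and satisfies
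\[
p_D(x) \ = \ f\Big(\sum_s \sigma(s)\,p_D(sx)\Big) \quad \text{for } x \in D.
\]
Take an ultrafilter on the finite subsets of $R$ containing all the sets $\{D \mid x \in D\}$, and let $\mathcal{H}$ be the corresponding Hilbert space ultrapower of $\ell^2$. Let $p(x) \in \mathcal{H}$ be the class of $(p_D(x))_D$, and put $m(x) = \sum_s \sigma(s)p(sx)$. For all $x,y \in R$ we have $\|p(x)\| \leq 1$ and
\begin{equation}\label{eq_bs}
\|p(x) - m(x)\| \geq \delta, \qquad \|p(x) - p(y)\| \leq L\,\|m(x) - m(y)\|.
\end{equation}

Now let $\mu$ be an invariant measure on $R$. Give the bounded functions $R \to \mathcal{H}$ the semi-inner product $\int \langle v(x),w(x)\rangle\,d\mu(x)$. After factoring out null vectors and completing, the formula $(vs)(x) = v(sx)$ defines a representation of $R$, in which $m = p\sigma$. Integrating the squares of the inequalities \eqref{eq_bs}, with $y = sx$, we obtain
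\[
\delta \ \leq \ \|p - m\| \ \leq \ \sum_s \sigma(s)\|p - ps\| \ \leq \ L\sum_s \sigma(s)\|m - ms\| \ \leq \ L\epsilon,
\]
contradicting the choice of $\epsilon$.
\end{proof}

In particular, a left amenable semigroup with property~(T) satisfies SFC.

\section{Topological Groups of Fractions}\label{sec_ore}

In this section we remove the hypothesis of cancellativity from Ore's construction of a group of fractions. Throughout, $S$ is a countable left reversible monoid and $R = S\quo$. A \textit{fraction space} for $R$ is a non-empty countable set $X$ with a left action of $R$ such that
\begin{itemize}
\item[(F1)] if $rx = r'x$ for some $x \in X$ then $r = r'$;
\item[(F2)] every finite subset of $X$ lies in $Rz$ for some $z \in X$;
\item[(F3)] $rX = X$ for every $r \in R$.
\end{itemize}

\begin{lemma}\label{lem_space}
A fraction space exists. If $X$ and $X'$ are fraction spaces with $x \in X$ and $x' \in X'$, then some isomorphism of $R$-sets $X \to X'$ takes $x$ to $x'$.
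\end{lemma}
\begin{proof}
Let $X$ be the direct limit of a sequence of copies of $R$, each mapped to the next by a right translation. These maps are injective and commute with the left action, so (F1) and (F2) hold. Given an element $x$ of the current copy and $r \in R$, left reversibility lets us choose the next translation so that it takes $x$ into $rR$. There are countably many pairs $(x,r)$ in all, and by attending to each in turn we ensure (F3).

The second assertion is proved by back-and-forth. By (F1), $rx \mapsto rx'$ is an isomorphism $Rx \to Rx'$. Given $y \in X$, use (F2) to find $z$ and $r$ with $x = rz$ and $y \in Rz$, and (F3) to find $z'$ with $x' = rz'$. The isomorphism $Rz \to Rz'$ extends the previous one and has $y$ in its domain. We continue in this way, alternating the roles of $X$ and $X'$.
\end{proof}

We define the \textit{group of fractions} $G(S)$ to be the automorphism group of the $R$-set $X$. It is a closed subgroup of $\Sym(X)$, and hence Polish. By Lemma~\ref{lem_space} it depends only on $S$ and acts transitively on $X$. An automorphism fixing $z$ fixes $Rz$ pointwise, so by (F2) the point stabilisers form a base of neighbourhoods of the identity.

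\begin{theorem}\label{thm_ore}
Let $S$ be a countable left reversible monoid and let $G = G(S)$.
\begin{itemize}
\item[(i)] There are an open submonoid $P$ of $G$ with $G = PP^{-1}$ and a surjective homomorphism $P \to S\quo$ whose fibres are cosets of an open subgroup.
\item[(ii)] $S$ is left amenable if and only if $G$ is amenable.
\item[(iii)] $S$ satisfies the Klawe condition if and only if $G$ is discrete. In this case $G$ is the usual group of fractions of $S\quo$.
\end{itemize}
In particular, $S$ satisfies SFC if and only if $G$ is amenable and discrete.
\end{theorem}
\begin{proof}
(i) Fix $o \in X$, put $P = \{g \in G \mid g^{-1}o \in Ro\}$, and define $\pi : P \to R$ by $g^{-1}o = \pi(g)o$. For $g,h \in P$ we have
\[
(gh)^{-1}o \ = \ h^{-1}(\pi(g)o) \ = \ \pi(g)\pi(h)o.
\]
So $P$ is a submonoid and $\pi$ is a homomorphism. It is surjective by transitivity, and its fibres are right cosets of the stabiliser of $o$. Given $g \in G$, by (F2) and transitivity there is $h \in G$ with $o, go \in R(ho)$. Then $h$ and $g^{-1}h$ lie in $P$, so $g \in PP^{-1}$.

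(ii) By Proposition~\ref{prop_known} we may replace $S$ with $R$. Every tuple has the form $(r_1z,\dots,r_nz)$, so its image under an automorphism is determined by that of $z$. Hence it suffices to verify the condition of Lemma~\ref{lem_perm} for single points.

Suppose $R$ is left amenable, and write the given points as $s_1z, \dots, s_kz$. Choose a distribution $\nu$ on $R$ such that the $s_i\nu$ are within $\epsilon$ of each other. For each $r \in R$ choose $g_r \in G$ with $g_rz = rz$. Then $g_r(s_iz) = s_irz$, so the image of $\nu$ under $r \mapsto g_r$ is as required.

Conversely, suppose $G$ is amenable and let $s_1, \dots, s_k \in R$. Choose a distribution on $G$ under which the laws of the points $g(s_io)$ are within $\epsilon$ of each other. By (F2) there is a single $z$ such that each $g$ in its support has $go = r_gz$ for some $r_g \in R$. Then $g(s_io) = s_ir_gz$. By (F1), the law of $r_g$ satisfies Day's criterion for $s_1, \dots, s_k$ and $\epsilon$.

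(iii) If $R$ is left cancellative then, by (F1) and (F2), each $r \in R$ acts injectively on $X$. An automorphism fixing $o$ therefore fixes every $z$ with $o \in Rz$, and so is trivial by (F2). Thus $G$ is discrete and $\pi$ is an isomorphism. Suppose instead that $ra = rb$ in $R$ with $a \neq b$. Given $x \in X$, choose $z$ with $raz = x$. An automorphism taking $az$ to $bz$ is non-trivial and fixes $x$. So no point stabiliser is trivial, and $G$ is not discrete.

The last assertion follows from Proposition~\ref{prop_known}(iv).
\end{proof}

\section{Quotients of Semigroups Satisfying SFC}\label{sec_quot}

We now give a general method for building left amenable monoids from categories of finite structures. It provides both a converse to the reduction of the previous section and the example for our main theorem. In this section maps are written on the right, so that $fg$ means $f$ followed by $g$.

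\subsection{Monoids from Categories}
Let $\cC$ be a small category whose objects are non-empty finite sets, possibly with extra structure, and whose morphisms are injective maps. We call $\cC$ \textit{directed} if for any two objects there are infinitely many objects receiving morphisms from both. It has \textit{amalgamation} if any two morphisms $f$ and $g$ with the same domain satisfy $ff' = gg'$ for some morphisms $f'$ and $g'$. We call it \textit{amenable} if for all objects $A$ and $B$ and all $\epsilon > 0$ there are an object $C$ and a distribution $\nu$ on $\Hom(B,C)$ with
\[
\|f\nu - f'\nu\| < \epsilon \quad \text{for all } f,f' \in \Hom(A,B).
\]

\begin{lemma}\label{lem_simult}
Let $\cC$ be directed and amenable, let $\cA$ be a finite set of objects and let $\delta > 0$. There are an object $C \notin \cA$ and distributions $\mu_A$ on $\Hom(A,C)$, for $A \in \cA$, such that $\|f\mu_B - \mu_A\| < \delta$ for every morphism $f : A \to B$ between objects of $\cA$.
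\end{lemma}
\begin{proof}
Choose an object $D$ and morphisms $i_A : A \to D$ for $A \in \cA$. Say that a distribution $\nu$ on $\Hom(D,C)$ is \textit{good for} $A$ if $\|f\nu - f'\nu\| < \delta$ for all $f,f' \in \Hom(A,D)$. This is preserved when $\nu$ is composed with any distribution $\nu'$ on $\Hom(C,C')$. Moreover, if $\nu'$ is obtained by applying amenability to $A'$ and $C$, then $\nu\nu'$ is good for $A'$. In finitely many steps we therefore obtain $\nu$ which is good for every object of $\cA$, and after composing with one more morphism we have $C \notin \cA$. Put $\mu_A = i_A\nu$.
\end{proof}

Let $\Omega$ be the disjoint union of copies $A_n$ of the objects $A$ of $\cC$, one for each $n \in \N$. We call $A_n$ the \textit{cell} of \textit{type} $A$ and \textit{height} $n$. Define $M(\cC)$ to be the set of maps $s : \Omega \to \Omega$ such that
\begin{itemize}
\item $s$ maps each cell into a cell by a morphism of $\cC$, and maps distinct cells into distinct cells;
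\item there are numbers $d_A(s) \in \N$, all but finitely many of them zero, such that $s$ maps $A_n$ to $A_{n+d_A(s)}$ by the identity morphism, with the exception of finitely many cells $A_n$.
\end{itemize}
This is a monoid under composition, modelled on Houghton's groups of eventual translations \cite{Houghton78}. Its elements are injective, so it is right cancellative.

\begin{proposition}\label{prop_monoid}
Let $\cC$ be directed and let $M = M(\cC)$.
\begin{itemize}
\item[(i)] $M$ is right amenable.
\item[(ii)] If $\cC$ has amalgamation then $M$ is left reversible.
\item[(iii)] $M$ is left amenable if and only if $\cC$ is amenable.
\end{itemize}
\end{proposition}
\begin{proof}
Given a finite set $H \subseteq M$, choose a finite set $\cA$ of objects and $k \geq 1$ such that each $s \in H$ fixes pointwise all cells with type outside $\cA$, has $d_A(s) \leq k$ for all $A$, and has no exceptional cell of height $k$ or more. Call a cell \textit{low} if it has type in $\cA$ and height less than $k$. Since $s$ is injective on cells, it maps each low cell into some $B_n$ with $B \in \cA$ and $n < k + d_B(s)$.

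(i) Take $H = \{s,t\}$. Let $u$ and $v$ be the maps which raise the heights of all cells of type $A \in \cA$ by $k + d_A(t)$ and $k + d_A(s)$ respectively. Then $us = vt$, so $M$ is right reversible. Also $u = v$ if $d_A(s) = d_A(t)$ for all $A$. Since each $d_A$ is a homomorphism to $(\N,+)$, the left cancellative quotient of $M$ is commutative, and hence amenable \cite{Day57}. Now apply the dual of Proposition~\ref{prop_known}(ii).

(ii) Again take $H = \{s,t\}$. Choose $C \notin \cA$ receiving morphisms from all objects of $\cA$, and such that for each low cell the two morphisms by which $s$ and $t$ act on it can be amalgamated in $C$. Put $K = 2k|\cA|$. Let $u$ raise the cells of type $C$ by $K$, and raise $A_n$ by $d_A(t)$ whenever $A \in \cA$ and $n \geq k + d_A(s)$. Define $v$ in the same way with $s$ and $t$ interchanged. Assign to each low cell a different cell among $C_0, \dots, C_{K-1}$. Let $u$ and $v$ map into it, by the amalgamating morphisms, the cells containing its images under $s$ and $t$ respectively. Complete $u$ and $v$ by mapping the remaining cells with type in $\cA$ into unused cells among $C_0, \dots, C_{K-1}$, and fixing everything else. Then $su = tv$.

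(iii) Suppose that $\cC$ is amenable, and let $H$ be arbitrary. Take $\delta > 0$ and an integer $L \geq 2k$, put $K = 2L|\cA|$, and let $C$ and $\mu_A$ be given by Lemma~\ref{lem_simult}. For vectors $m,e \in \N^{\cA}$ with all $m_A \leq 2L$, let $\rho(m,e)$ be the law of the following random element $u$ of $M$.
\begin{itemize}
\item The cells $A_n$ with $A \in \cA$ and $n < m_A$ are assigned to the cells $C_0, \dots, C_{K-1}$ by a uniformly random injection. Each such $A_n$ is mapped into its assigned cell by a morphism with law $\mu_A$, all these choices being independent.
\item The cells $A_n$ with $A \in \cA$ and $n \geq m_A$ are raised by $e_A$.
\item The cells of type $C$ are raised by $K$, and all other cells are fixed.
\end{itemize}
Let $\nu$ be the average of $\rho(m,e)$ over all $m$ and $e$ with $L \leq m_A < 2L$ and $0 \leq e_A < L$.

Fix $s \in H$, write $d = (d_A(s))_{A \in \cA}$, and let $u$ have law $\rho(m,e)$ with $m$ and $e$ in these ranges. For $A \in \cA$, the product $su$ maps $A_n$ into a cell of type $C$ exactly when $n < m_A - d_A$. For $n \geq k$ this is immediate, and for low cells it holds because $L \geq 2k$. These cells are assigned to $C_0, \dots, C_{K-1}$ by a uniformly random injection, and are mapped by independent morphisms. The morphism on $A_n$ has law $\mu_A$ if $n \geq k$, and otherwise has a law $f\mu_B$ within $\delta$ of $\mu_A$. The other cells of type $A$ are raised by $e_A + d_A$. There are $k|\cA|$ low cells, so
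\[
\|s\rho(m,e) - \rho(m-d,\,e+d)\| \ \leq \ k|\cA|\delta.
\]
Shifting the uniform distribution on an interval of length $L$ by at most $k$ changes it by at most $2k/L$. Hence
\[
\|s\nu - \nu\| \ \leq \ k|\cA|\delta + 4k|\cA|/L,
\]
which can be made arbitrarily small. By Day's criterion, $M$ is left amenable.

Conversely, suppose that $M$ is left amenable. For each $f \in \Hom(A,B)$, let $s_f \in M$ map $A_0$ into $B_0$ by $f$, raise all other cells of type $B$ by $1$, and fix the rest. Choose a random element $u$ of $M$, with finitely many values, such that the laws of the $s_fu$ are within $\epsilon$ of each other. Let $g$ be the morphism by which $u$ acts on $B_0$. Then the laws of the morphisms $fg$ are within $\epsilon$ of each other. Composing with fixed morphisms from the possible codomains of $g$ to a single object gives the required distribution.
\end{proof}

\begin{corollary}\label{cor_universal}
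For every closed subgroup $G$ of $\Sym(\N)$ one can construct a countable, right cancellative, left reversible, right amenable monoid which is left amenable if and only if $G$ is amenable.
\end{corollary}
\begin{proof}
Let $\cC$ have as objects the non-empty finite subsets of $\N$, and as morphisms the restrictions of elements of $G$. It is directed and has amalgamation, and Lemma~\ref{lem_perm} says precisely that it is amenable if and only if $G$ is. Take $M(\cC)$.
\end{proof}

\subsection{Labelled Binary Strings}
Let $\kappa$ be the successor of the cardinality of the continuum. We use the Erd\H{o}s--Rado theorem \cite{ER56} in the following weak form: if the two-element subsets of $\kappa$ are coloured with countably many colours, then there is a monochromatic triangle.

We define a category $\cB$. An object is a non-empty set of binary strings of a common finite length, each string carrying a \textit{label} in $\kappa$. For distinct strings $x$ and $y$ of the same length, let $\Delta(x,y)$ be the length of their longest common prefix. A morphism is an injective map preserving labels and $\Delta$. Since the alphabet has only two letters,
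\begin{equation}\label{eq_triangle}
\text{no three distinct strings satisfy } \Delta(x,y) = \Delta(y,z) = \Delta(x,z).
\end{equation}

\begin{lemma}\label{lem_strings}
The category $\cB$ is directed and amenable.
\end{lemma}
\begin{proof}
For a non-empty finite set $\Lambda \subseteq \kappa$, choose distinct strings $w_\alpha$, for $\alpha \in \Lambda$, of a common length. Let $C(n,\Lambda)$ be the object consisting of the concatenations $xw_\alpha$ with $x \in \{0,1\}^n$ and $\alpha \in \Lambda$, where $xw_\alpha$ has label $\alpha$. Any object with labels in $\Lambda$ and strings of length at most $n$ has a morphism to $C(n,\Lambda)$: pad each string with zeros to length $n$, and append $w_\alpha$ where $\alpha$ is its label. So $\cB$ is directed.

Now let $B$ have strings of length $n$ and labels in $\Lambda$. Let $W$ be the finite group of automorphisms of the rooted binary tree of depth $n$, acting on its set of leaves $\{0,1\}^n$. For $g \in W$, let $i_g : B \to C(n,\Lambda)$ be the morphism taking a string $x$ with label $\alpha$ to $(xg)w_\alpha$. If $f,f' \in \Hom(A,B)$, then $af \mapsto af'$ is a bijection between two sets of leaves which preserves $\Delta$. It extends to an isomorphism of the rooted subtrees which they span, and thence to some $h \in W$. As $af$ and $af'$ have the same label, $f'i_g = fi_{hg}$ for all $g \in W$. So when $g$ is uniformly distributed, $fi_g$ and $f'i_g$ have the same law.
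\end{proof}

\begin{theorem}\label{thm_main}
The monoid $M = M(\cB)$ is right cancellative and both left and right amenable, but it is not a homomorphic image of any left reversible semigroup satisfying the Klawe condition. In particular, it is not a homomorphic image of any semigroup satisfying SFC, or of any left cancellative, left amenable semigroup.
\end{theorem}
\begin{proof}
Amenability follows from Proposition~\ref{prop_monoid} and Lemma~\ref{lem_strings}. Suppose for a contradiction that $\pi : P \to M$ is a surjective homomorphism, where $P$ is left reversible and satisfies the Klawe condition. We let $P$ act on $\Omega$ through $\pi$. This action takes points in a common cell to points in a common cell, and preserves their labels and the values of $\Delta$.

Let $O$ be an object with one string, labelled $0$, and let $o$ be the point of the cell $O_0$. For each $\alpha < \kappa$, choose a cell containing a point labelled $0$ and a point $p_\alpha$ labelled $\alpha$. Some element of $M$ maps $o$ into this cell, so there is $a_\alpha \in P$ such that $oa_\alpha$ and $p_\alpha$ lie in the same cell.

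Let $\alpha \neq \beta$. By left reversibility there are $x,y \in P$ with $a_\alpha x = a_\beta y$. The points $p_\alpha x$ and $p_\beta y$ both lie in the cell containing $oa_\alpha x = oa_\beta y$, and they are distinct because their labels differ. We may therefore set
\[
c(\alpha,\beta) \ = \ \Delta(p_\alpha x,\, p_\beta y) \ \in \ \N.
\]
We claim that this does not depend on $x$ and $y$. Suppose also that $a_\alpha x' = a_\beta y'$, and choose $u,u' \in P$ with $xu = x'u'$. Then
\[
a_\beta yu \ = \ a_\alpha xu \ = \ a_\alpha x'u' \ = \ a_\beta y'u',
\]
so the Klawe condition provides $v \in P$ with $yuv = y'u'v$. Since the action preserves $\Delta$, we have
\begin{align*}
\Delta(p_\alpha x,\, p_\beta y) \ &= \ \Delta(p_\alpha xuv,\, p_\beta yuv) \\
&= \ \Delta(p_\alpha x'u'v,\, p_\beta y'u'v) \ = \ \Delta(p_\alpha x',\, p_\beta y'),
\end{align*}
as claimed. Clearly $c(\alpha,\beta) = c(\beta,\alpha)$, so $c$ colours the two-element subsets of $\kappa$ with countably many colours.

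By the Erd\H{o}s--Rado theorem there is a monochromatic triangle $\{\alpha,\beta,\gamma\}$. Using left reversibility twice, choose $x,y,z \in P$ with $a_\alpha x = a_\beta y = a_\gamma z$. Then $p_\alpha x$, $p_\beta y$ and $p_\gamma z$ are distinct strings in one cell, and $\Delta$ takes the same value on each pair of them. This contradicts \eqref{eq_triangle}.

The final assertion follows from Proposition~\ref{prop_known}.
\end{proof}

The obstruction in this proof concerns only left reversibility and the Klawe condition, and it cannot occur in a countable right cancellative, left reversible monoid $S$. Indeed, Theorem~\ref{thm_ore}(i) exhibits such a monoid as a homomorphic image of a left reversible submonoid $P$ of $G(S)$. If $G(S)$ has a dense subgroup $\Gamma$ which is amenable as a discrete group, then $P \cap \Gamma$ still maps onto $S$ and has $\Gamma$ as its group of fractions, so it satisfies SFC. An amenable Polish group need not have such a subgroup, however, and we have not been able to settle the following.

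\begin{question}
Is every countable left amenable semigroup a homomorphic image of a semigroup satisfying SFC? Is this at least true of finitely generated ones?
\end{question}

\begin{thebibliography}{99}

\bibitem{AW67}
L.~N. Argabright and C.~O. Wilde.
\newblock Semigroups satisfying a strong F\o lner condition.
\newblock {\em Proc. Amer. Math. Soc.}, 18:587--591, 1967.

\bibitem{BBDK}
A.~Barto\v{s}, T.~Bice, K.~Dasilva Barbosa and W.~Kubi\'s.
\newblock The weak Ramsey property and extreme amenability.
\newblock arXiv:2110.01694, 2021.

\bibitem{BHV}
B.~Bekka, P.~de~la Harpe and A.~Valette.
\newblock {\em Kazhdan's Property (T)}.
\newblock Cambridge University Press, Cambridge, 2008.

\bibitem{BS83}
Y.~Benyamini and Y.~Sternfeld.
\newblock Spheres in infinite-dimensional normed spaces are Lipschitz contractible.
\newblock {\em Proc. Amer. Math. Soc.}, 88(3):439--445, 1983.

\bibitem{BBD}
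R.~Brice\~no, \'A.~Bustos-Gajardo and M.~Donoso-Echenique.
\newblock Natural extensions of embeddable semigroup actions.
\newblock arXiv:2501.05536, 2025.

\bibitem{Day57}
M.~M. Day.
\newblock Amenable semigroups.
\newblock {\em Illinois J. Math.}, 1:509--544, 1957.

\bibitem{ER56}
P.~Erd\H{o}s and R.~Rado.
\newblock A partition calculus in set theory.
\newblock {\em Bull. Amer. Math. Soc.}, 62:427--489, 1956.

\bibitem{Fraisse54}
R.~Fra\"iss\'e.
\newblock Sur l'extension aux relations de quelques propri\'et\'es des ordres.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (3)}, 71:363--388, 1954.

\bibitem{GK}
R.~D. Gray and M.~Kambites.
\newblock Amenability and geometry of semigroups.
\newblock arXiv:1505.06139, 2015.

\bibitem{Houghton78}
C.~H. Houghton.
\newblock The first cohomology of a group with permutation module coefficients.
\newblock {\em Arch. Math. (Basel)}, 31:254--258, 1978.

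\bibitem{Juschenko26}
K.~Juschenko.
\newblock A note on non-amenability of Thompson's group $F$.
\newblock arXiv:2612.04474, 2026.

\bibitem{Klawe77}
M.~Klawe.
\newblock Semidirect product of semigroups in relation to amenability, cancellation properties, and strong F\o lner conditions.
\newblock {\em Pacific J. Math.}, 73(1):91--106, 1977.

\bibitem{Moore13}
J.~T. Moore.
\newblock Amenability and Ramsey theory.
\newblock {\em Fund. Math.}, 220:263--280, 2013.

\bibitem{OpenAI26}
OpenAI.
\newblock Thompson's group $F$ is nonamenable.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Paterson88}
A.~L.~T. Paterson.
\newblock {\em Amenability}, volume~29 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, Providence, RI, 1988.

\bibitem{Takahashi03}
Y.~Takahashi.
\newblock A counterexample to Sorenson's conjecture: the finitely generated case.
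\newblock {\em Semigroup Forum}, 67(3):429--431, 2003.

\bibitem{Tsankov12}
T.~Tsankov.
\newblock Unitary representations of oligomorphic groups.
\newblock {\em Geom. Funct. Anal.}, 22:528--555, 2012.

\bibitem{Yang87}
Z.~Yang.
\newblock F\o lner numbers and F\o lner type conditions for amenable semigroups.
\newblock {\em Illinois J. Math.}, 31(3):496--517, 1987.

\end{thebibliography}

\end{document}
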